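\documentclass[11pt,a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{theorem-main}{Theorem \ref{thm:main}}
\newtheorem*{theorem-sharp}{Theorem \ref{thm:sharp}}
\newtheorem*{theorem-four}{Theorem \ref{thm:four}}
\newtheorem*{theorem-noncomm}{Theorem \ref{thm:noncomm}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\chiQ}{\chi_{\mathrm Q}}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Bor}{Bor}

\begin{document}
\title{Quantum colouring of quadrangulations of projective spaces}
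\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kaiser and Stehl\'ik proved that a non-bipartite quadrangulation of
  the real projective space $P^n$ needs at least $n+2$ colours. We
  show, for $n\geq2$, that the same bound holds for locally commuting
  quantum colourings in every odd dimension $d$; their theorem is the
  case $d=1$. If $d$ is an odd multiple of $2^q$ with $q\geq1$, the
  bound becomes $\max\{4,n+3-2q\}$. These bounds are best possible for
  all $n$ and $q$. For unrestricted quantum colourings, the best
  possible bound is $4$ for every $n\geq2$. As corollaries, we obtain
  a quantum form of the Lov\'asz--Kneser theorem, and Schrijver graphs
  with quantum chromatic number $4$ and arbitrarily large chromatic
  number.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Youngs~\cite{You96} discovered that no quadrangulation of the
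projective plane has chromatic number $3$. Kaiser and
Stehl\'ik~\cite{KS15} found an analogue in all dimensions. In their
sense, a \emph{quadrangulation} of the real projective space $P^n$ is
a spanning subgraph of the $1$-skeleton of a generalised triangulation
of $P^n$ which meets each maximal simplex in a complete bipartite
graph with at least one edge. Their main theorem states that every
non-bipartite quadrangulation $G$ of $P^n$ satisfies
\begin{equation}\label{eq:KS}
  \chi(G)\geq n+2.
\end{equation}
The number $n+2$ cannot be raised, since $K_{n+2}$ is such a graph.
Later work has supplied further examples~\cite{KS17}, and has proved
the bound $\chi\geq4$ for cubical and more general
complexes~\cite{KLNNO25,EM25}.

In this paper we strengthen~\eqref{eq:KS} by proving it for a wider
class of colourings, and we determine how far this can be taken. A
\emph{measurement} in dimension $d$ with outcomes in a set $S$ is a
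family $(P_s)_{s\in S}$ of pairwise orthogonal projections on $\CC^d$
whose sum is the identity $I$. A \emph{quantum $k$-colouring} of $G$
in dimension $d$ gives each vertex $v$ a measurement $P^v$ with
outcomes in $[k]=\{1,\dots,k\}$, so that $P^u_iP^v_i=0$ for every edge
$uv$ and every colour $i$. The least $k$ for which one exists, in any
dimension, is the \emph{quantum chromatic number}
$\chiQ(G)$~\cite{CMNSW07,MR16}. The colouring is \emph{locally
commuting} (or \emph{oracularisable}) if $P^u_i$ commutes with $P^v_j$
for all edges $uv$ and all $i,j$; see~\cite{Ji13,ABSZ17,CM26}. Let
$\chi^{(d)}(G)$ be the least number of colours in a locally commuting
colouring in dimension $d$. Then
\[
  \chiQ(G)\leq\chi^{(d)}(G)\leq\chi^{(1)}(G)=\chi(G),
\]
and the second inequality can be strict for every $d\geq3$ (see
Section~\ref{sec:colourings}).

Write $\nu(d)$ for the exponent of $2$ in $d$, and put
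\[
  \kappa(n,q)=
  \begin{cases}
    n+2 & \text{if $q=0$,}\\
    \max\{4,\,n+3-2q\} & \text{if $q\geq1$.}
  \end{cases}
\]
Our main result contains~\eqref{eq:KS} as the case $d=1$.

\begin{theorem}\label{thm:main}
  Let $n\geq2$ and let $G$ be a non-bipartite quadrangulation of
  $P^n$. Then $\chi^{(d)}(G)\geq\kappa(n,\nu(d))$ for all $d\geq1$. In
  particular, $\chi^{(d)}(G)\geq n+2$ whenever $d$ is odd.
\end{theorem}

The bound is exact throughout its range.

\begin{theorem}\label{thm:sharp}
  For all $n\geq2$ and $q\geq0$, there are an integer $d$ with
  $\nu(d)=q$ and a non-bipartite quadrangulation $G$ of $P^n$ such
  that $\chi^{(d)}(G)=\kappa(n,q)$.
\end{theorem}

The strongest statement one might hope for is $\chiQ(G)\geq n+2$. We
prove it for $n=2$, which strengthens the lower bound of Youngs, and
disprove it for every $n\geq3$.

\begin{theorem}\label{thm:four}
  Let $n\geq2$. Every non-bipartite quadrangulation $G$ of $P^n$
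  satisfies $\chiQ(G)\geq4$, and some such $G$ has a locally commuting
  $4$-colouring in dimension $4^{n-2}$.
\end{theorem}

It follows that $\chi$ is not bounded by any function of $\chiQ$. That
consequence is not new: Ciardo and Mottet~\cite{CM26} recently proved
it, even with $\chiQ=3$, using reductions from the theory of hardness
of approximation. Like theirs, our construction starts from the
Mermin--Peres square, but it continues by a short topological
argument, and it shows that Schrijver graphs are examples.

Finally, the commutation hypothesis in Theorem~\ref{thm:main} is
needed in every dimension $d\geq3$.

\begin{theorem}\label{thm:noncomm}
  For each $d\geq3$ there is a constant $c<1$ such that, for
  infinitely many $n$, some non-bipartite quadrangulation of $P^n$ has
  a quantum colouring in dimension $d$ with at most $cn$ colours.
\end{theorem}

Section~\ref{sec:preliminaries} collects the topological results that
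we use, and Section~\ref{sec:colourings} contains two lemmas on
quantum colourings. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:lower}. In Section~\ref{sec:upper} we construct
quantum colourings of Borsuk graphs. In Section~\ref{sec:kneser} we
pass to Kneser and Schrijver graphs and prove
Theorems~\ref{thm:sharp}--\ref{thm:noncomm}. Two open problems are
given in Section~\ref{sec:conclusion}.

\section{Topological preliminaries}
\label{sec:preliminaries}

A \emph{$\ZZ_2$-space} is a space with a continuous involution,
written $x\mapsto-x$. A \emph{$\ZZ_2$-map} is a continuous map
commuting with the involutions. Spheres carry the antipodal
involution, and the suspension $\Sigma Y$ carries
$[y,t]\mapsto[-y,-t]$. The \emph{coindex} $\coind(Y)$ is the supremum
of those $n$ for which there is a $\ZZ_2$-map $S^n\to Y$. A
null-homotopic $\ZZ_2$-map $S^n\to Y$ extends over a hemisphere of
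$S^{n+1}$, and hence to a $\ZZ_2$-map $S^{n+1}\to Y$. In particular,
an $n$-connected $\ZZ_2$-space has coindex at least $n+1$. Products
have the compactly generated topology. Homology and cohomology have
coefficients in $\ZZ_2=\ZZ/2\ZZ$ unless others are shown.

For a finite graph $G$, consider the pairs $(A,B)$ of non-empty vertex
sets such that each vertex of $A$ is adjacent to each vertex of $B$.
Order them by inclusion in both coordinates. We write $B(G)$ for the
order complex, with the involution $(A,B)\mapsto(B,A)$. This version
of the \emph{box complex} admits $\ZZ_2$-maps to and from the one used
in~\cite{KS15}; see~\cite{MZ04}. The complex $B(K_k)$ is
$\ZZ_2$-homeomorphic to $S^{k-2}$, because its poset is that of the
sign patterns of non-zero vectors in $\RR^k$ with sum zero.

The \emph{Kneser graph} $KG(N,r)$ is the disjointness graph of the
$r$-subsets of $[N]$. The \emph{Schrijver graph} $SG(N,r)$ is its
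subgraph induced by the sets with no two cyclically consecutive
elements. For $N>2r$, both have chromatic number
$N-2r+2$~\cite{Lov78,Sch78}. We need only two facts about
quadrangulations.

\begin{theorem}[{\cite[Section~4 and Theorem~1.2]{KS15}}]\label{thm:KS}
  Let $n\geq2$.
  \begin{enumerate}[\quad(a)]
  \item Every non-bipartite quadrangulation $G$ of $P^n$ has
    $\coind(B(G))\geq n$.
  \item For each $r\geq1$, some non-bipartite quadrangulation of $P^n$
    has a homomorphism to $SG(2r+n,r)$.
  \end{enumerate}
\end{theorem}

The role of the Borsuk--Ulam theorem will be played by the following
classical results.

\begin{theorem}\label{thm:adams}
  Let $g:S^n\to GL_M(\CC)$ be continuous.
  \begin{enumerate}[\quad(a)]
  \item If $g(-x)=-g(x)$ for all $x$, then $n\leq2\nu(M)+1$.
  \item Suppose that $n$ is odd, $n<2M$, and $g$ is smooth on each
    simplex of a triangulation. If
    $\int_{S^n}\tr\bigl((g^{-1}\mathrm dg)^n\bigr)=0$, then $g$ is
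    null-homotopic.
  \end{enumerate}
\end{theorem}

In (a), the map $g$ trivialises the sum of $M$ copies of the
complexified tautological line bundle $L$ on $P^n$, and $L-1$ has
order $2^{\lfloor n/2\rfloor}$ in
$\widetilde K(P^n)$~\cite[Theorem~7.3]{Ada62}; compare~\cite{ALP65}.
In (b), Bott periodicity gives $\pi_n(GL_M(\CC))\cong\ZZ$, and the
integral is a fixed non-zero multiple of the class of
$g$~\cite{BS78}.

The rest of this section is needed only for Theorem~\ref{thm:sharp}.
A \emph{mod $2$ equivalence} is a map inducing isomorphisms on
homology with coefficients in $\ZZ_2$. For a space $Y$, let $Y^s$ be
the realisation of its singular simplicial set, and let $Y^\wedge$ be
the realisation of the Bousfield--Kan $2$-completion of that
simplicial set. There are natural maps $Y\leftarrow Y^s\to Y^\wedge$,
the first being a weak equivalence. Both constructions are functors,
so they preserve $\ZZ_2$-spaces and $\ZZ_2$-maps.

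\begin{theorem}[{\cite[Chapters I, V and VI]{BK72}}]\label{thm:BK}
  \leavevmode
  \begin{enumerate}[\quad(a)]
  \item A mod $2$ equivalence $Y\to Z$ induces a homotopy equivalence
    $Y^\wedge\to Z^\wedge$.
  \item If $\widetilde H_j(Y)=0$ for all $j\leq r$, then $Y^\wedge$ is
    $r$-connected.
  \item If $Y$ is simply connected, then $Y^s\to Y^\wedge$ is a mod
    $2$ equivalence. Its homotopy fibre is connected, and the homotopy
    groups of the fibre are uniquely $2$-divisible abelian groups.
  \end{enumerate}
\end{theorem}

Put $\coind_2(Y)=\coind(Y^\wedge)$. A $\ZZ_2$-map $Y\to Z$ gives
$\coind_2(Y)\leq\coind_2(Z)$, with equality if it is a mod $2$
equivalence. Indeed, the action on $S^n$ is free, so a $\ZZ_2$-map
from $S^n$ lifts, up to equivariant homotopy, through any $\ZZ_2$-map
which is a weak equivalence.

\begin{lemma}\label{l:descent}
  If $Y$ is a simply connected $\ZZ_2$-space and
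  $\coind_2(Y)\geq n\geq3$, then $\coind(Y)\geq n-1$.
\end{lemma}
\begin{proof}
  Replace $Y^s\to Y^\wedge$ by its mapping path fibration, pull it
  back along a $\ZZ_2$-map $S^n\to Y^\wedge$, and divide by the
  involution. We obtain a fibration $E\to P^n$ whose fibre $F$ is as
  in Theorem~\ref{thm:BK}(c). A section over $P^{n-1}$ will give a
  $\ZZ_2$-map $S^{n-1}\to Y^s\to Y$.

  Since $\pi_2(P^n)=0$, the group $\pi_1(E)$ is an extension of
  $\ZZ_2$ with kernel $\pi_1(F)$. It splits, because
  $H^2(\ZZ_2;\pi_1(F))=0$, so there is a section over $P^2$. The
  further obstructions to a section over $P^{n-1}$ lie in the groups
  $H^{j}(P^n;\pi_{j-1}(F))$ with local coefficients, where
  $3\leq j\leq n-1$. Multiplication by $2$ is invertible on the
  coefficients, so by the transfer these groups inject into
  $H^j(S^n;\pi_{j-1}(F))=0$.
\end{proof}

\section{Quantum colourings}
\label{sec:colourings}

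Quantum colourings pull back along graph homomorphisms, and this
preserves both the dimension and local commutation.

A \emph{frame} in $\CC^d$ is a set of $d$ rank-one projections with
sum $I$. The Kochen--Specker theorem~\cite{KoSp67} states that for
$d\geq3$ there is a finite list of frames such that no set of
projections contains exactly one member of each. Such lists are a
known source of quantum colourings~\cite{SS12}. For instance, let
$k\geq3$. The measurements with outcomes in $[k]$ that are diagonal in
a given frame form a copy of the categorical power $K_k^d$. The union
$G$ of these copies, over the list, has $\chi^{(d)}(G)\leq k$. Suppose
that $G$ has an ordinary $k$-colouring, and name the colours so that
the measurement with $P_i=I$ has colour $i$. By~\cite{GL74}, the
colouring is a coordinate projection on each copy. Thus each listed
frame has exactly one member $\Pi$ for which $(\Pi,I-\Pi,0,\dots,0)$
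has colour $1$, a contradiction. Hence $\chi^{(d)}(G)<\chi(G)$.

The next observation is known~\cite{Ji13}.

\begin{lemma}\label{l:three}
  Every quantum $3$-colouring is locally commuting.
\end{lemma}
\begin{proof}
  Let $P$ and $Q$ be the measurements at the ends of an edge, and let
  $i\neq j$. In the sum $\sum_tP_iQ_tP_j=0$, the terms with $t=i$ and
  $t=j$ vanish, and hence so does the third. Thus
  $Q_t=\sum_iP_iQ_tP_i$ commutes with each $P_i$.
\end{proof}

Let $K$ be a simplicial complex with a simplicial involution. An
\emph{$(m,d)$-field} on $K$ is a tuple $h=(h_0,\dots,h_m)$ of maps
from $K$ to the Hermitian $d\times d$ matrices such that
\begin{enumerate}[\quad(F1)]
\item $h$ is affine on each simplex and $h(-x)=-h(x)$;
\item $h_i(x)$ and $h_j(y)$ commute whenever $x,y$ lie in a common
  simplex;
\item for each $x$, the kernels of $h_0(x),\dots,h_m(x)$ intersect
  trivially.
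\end{enumerate}
On each simplex $\sigma$, a field is diagonal in some orthonormal
basis, and its diagonal entries are $d$ affine maps
$\sigma\to\RR^{m+1}\setminus\{0\}$.

The measurements at two vertices with a common neighbour need not
commute, so averaging a colouring over the sets $A$ and $B$ need not
produce a field. We use central projections instead.

\begin{lemma}\label{l:field}
  If $k\geq2$ and $\chi^{(d)}(G)\leq k$, then $B(G)$ has a
  $(k-2,d)$-field.
\end{lemma}
\begin{proof}
  For a non-empty vertex set $A$, let $\mathcal M(A)$ be the
  $*$-algebra generated by all $P^u_j$ with $u\in A$ and $j\in[k]$.
  Its two-sided ideal generated by $\{P^u_i:u\in A\}$ has the form
  $\mathcal M(A)C_i(A)$ for a central projection $C_i(A)$ of
  $\mathcal M(A)$. As $C_i(A)\geq P^u_i$ for $u\in A$, the matrix
  $C(A)=\sum_iC_i(A)$ is positive definite.

  If $A\subseteq A'$, then $C_i(A)\leq C_i(A')$; moreover, each
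  $C_j(A')$ commutes with $\mathcal M(A)$. If $(A,B)$ is a vertex of
  $B(G)$, then $\mathcal M(A)$ commutes with $\mathcal M(B)$. Since
  $P^u_iP^v_i=0$ for $u\in A$ and $v\in B$, it follows that
  $C_i(A)C_i(B)=0$. Define
  \[
    f_i(A,B)=C_i(A)C(A)^{-1}-C_i(B)C(B)^{-1}\qquad(i\in[k]),
  \]
  and extend affinely. We claim that $(f_1,\dots,f_{k-1})$ is a field.
  Property (F1) is clear.

  Consider a simplex $(A_0,B_0)<\dots<(A_p,B_p)$. By the above, all
  the projections $C_i(A_s)$ and $C_j(B_t)$ commute, which gives (F2).
  Take a basis of common eigenvectors of these projections. Each basis
  vector $\xi$ is fixed by some $C_i(A_0)$. It is then fixed by every
  $C_i(A_s)$ and annihilated by every $C_i(B_s)$, so the eigenvalue of
  $f_i$ on $\xi$ is positive throughout the simplex. Since
  $f_1+\dots+f_k=0$, this gives (F3).
\end{proof}

\section{A lower bound on the number of colours}
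\label{sec:lower}

We first exclude three colours. The argument is a non-commutative form
of the usual winding number argument.

\begin{lemma}\label{l:winding}
  If $\coind(K)\geq2$, then $K$ has no $(1,d)$-field.
\end{lemma}
\begin{proof}
  Given such a field, put $z=h_0+\mathrm ih_1$. Each $z(x)$ is normal
  and invertible; let $u(x)$ be its unitary polar factor. Along an
  oriented edge $ab$, each diagonal entry of $z$ traces a segment
  avoiding $0$. The changes in argument form a Hermitian matrix
  $\Theta_{ab}$, namely the principal argument of $z(a)^{-1}z(b)$. We
  have
  \[
    \Theta_{ba}=-\Theta_{ab},\qquad \Theta_{-a,-b}=\Theta_{ab},\qquad
    \exp(\mathrm i\Theta_{ab})=u(a)^{-1}u(b).
  \]
  On a triangle $abc$, the matrices
  $\Theta_{ab},\Theta_{bc},\Theta_{ca}$ commute, and their sum is zero
  because no diagonal entry of $z$ vanishes on the triangle. Hence,
  for each real $s$, the ordered product of the matrices
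  $\exp(\mathrm is\Theta_{ab})$ along a null-homotopic closed walk is
  $I$.

  The image of half a great circle under a $\ZZ_2$-map $S^2\to K$
  yields a walk $\gamma$ from a vertex $a$ to $-a$ such that $\gamma$
  followed by $-\gamma$ is null-homotopic. Let $g(s)$ be the product
  along $\gamma$. The product along $-\gamma$ is the same, so
  $g(s)^2=I$. Thus $\tr g(s)$ is an integer, and by continuity it is
  constant. But $g(0)=I$ and $g(1)=u(a)^{-1}u(-a)=-I$.
\end{proof}

\begin{lemma}\label{l:clifford}
  Suppose that $\coind(K)\geq n$ and that $K$ has an $(m,d)$-field.
  Then $n\leq m+2\nu(d)$, and the inequality is strict if $d$ is even.
\end{lemma}
\begin{proof}
  By equivariant simplicial approximation, we may assume that $K$ is a
  symmetric triangulation of $S^n$. We may also assume that $m$ is
  odd. Otherwise, suspend $K$, let the old coordinates vanish at the
  two new vertices, and add a coordinate equal to $\pm I$ there and to
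  $0$ on $K$; this increases both $m$ and $n$ by one.

  Put $q=\nu(d)$ and $M=2^{(m-1)/2}d$. Take the standard Clifford
  matrices $\gamma_1,\dots,\gamma_m$ of order $2^{(m-1)/2}$; they are
  Hermitian, square to $I$ and anticommute in pairs. For
  $y\in\RR^{m+1}$, the matrix
  $\gamma(y)=y_0I+\mathrm i\sum_{j\geq1}y_j\gamma_j$ satisfies
  $\gamma(y)\gamma(y)^*=|y|^2I$. Define
  \[
    g(x)=h_0(x)\otimes I+\mathrm i\sum_{j=1}^mh_j(x)\otimes\gamma_j.
  \]
  On each simplex $\sigma$, after a constant change of basis, $g$ is
  block diagonal. Each block is the composite of an affine map
  $\sigma\to\RR^{m+1}\setminus\{0\}$ with $\gamma$. Thus $g$ takes
  values in $GL_M(\CC)$, and $g(-x)=-g(x)$.
  Theorem~\ref{thm:adams}(a) gives $n\leq2\nu(M)+1=m+2q$.

  Suppose that $q\geq1$ and $n=m+2q$. Then $n$ is odd and
  $2M\geq2^{(n+1)/2}>n$. On each simplex, the form
  $\tr((g^{-1}\mathrm dg)^n)$ is a sum of pullbacks of an $n$-form on
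  $\RR^{m+1}\setminus\{0\}$. It vanishes, as $n>m+1$. By
  Theorem~\ref{thm:adams}(b), $g$ is null-homotopic, so it extends to
  a $\ZZ_2$-map $S^{n+1}\to GL_M(\CC)$. This contradicts
  Theorem~\ref{thm:adams}(a).
\end{proof}

\begin{theorem-main}
  Let $n\geq2$ and let $G$ be a non-bipartite quadrangulation of
  $P^n$. Then $\chi^{(d)}(G)\geq\kappa(n,\nu(d))$ for all $d\geq1$.
\end{theorem-main}
\begin{proof}
  By Theorem~\ref{thm:KS}(a), $\coind(B(G))\geq n$. Let
  $k=\chi^{(d)}(G)$. Lemmas~\ref{l:field} and~\ref{l:winding} show
  that $k\geq4$. By Lemmas~\ref{l:field} and~\ref{l:clifford},
  $n\leq k-2$ if $d$ is odd, and $n\leq k-3+2\nu(d)$ if $d$ is even.
\end{proof}

The same proof applies to every finite graph with
$\coind(B(G))\geq n$.

\section{Upper bounds on the number of colours}
\label{sec:upper}

Let $F_d(S)$ be the set of measurements in dimension $d$ with outcomes
in $S$. A map $S\to S'$ induces a map $F_d(S)\to F_d(S')$ by summation
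over fibres. We can therefore apply $F_d$ to a simplicial set, degree
by degree. For the realisation $Y$ of a simplicial set, let $F_d(Y)$
be the realisation of the result. The functor $F_d$ underlies the
quantum monad of~\cite{ABSZ17}. The space $F_d(Y)$ resembles Segal's
configuration spaces~\cite{Seg77}, but here the projections are not
allowed to vary continuously.

There is a more concrete description. Let $\lambda$ be a set of
non-zero, pairwise orthogonal projections with sum $I$. Assigning an
outcome to each member of $\lambda$ embeds the power $Y^\lambda$ as a
subcomplex of $F_d(Y)$. We have
\begin{equation}\label{eq:union}
  F_d(Y)=\bigcup_\lambda Y^\lambda,\qquad
  Y^\lambda\cap Y^\mu=Y^{\lambda\wedge\mu},
\end{equation}
where $\lambda\wedge\mu$ is the set of atoms of the intersection of
the Boolean algebras generated by $\lambda$ and $\mu$. So the points
of $F_d(Y)$ are the measurements with outcomes in $Y$, and a map on
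$F_d(Y)$ is continuous if it is continuous on each $Y^\lambda$. In
particular, $F_d$ is functorial for all continuous maps, and preserves
$\ZZ_2$-spaces and $\ZZ_2$-maps. There are natural $\ZZ_2$-maps
\begin{equation}\label{eq:maps}
  F_d(F_e(Y))\to F_{de}(Y),\qquad \Sigma F_d(S^m)\to F_d(S^{m+1}).
\end{equation}
The first sends $(P_E)_E$ to $(\sum_EP_E\otimes E_y)_y$. The second
sends $[E,t]$ to the image of $E$ under $y\mapsto[y,t]$.

The \emph{Borsuk graph} $\Bor(n,\varepsilon)$ has vertex set $S^n$,
with $x$ adjacent to $y$ when $|x+y|<\varepsilon$.

\begin{lemma}\label{l:colour}
  If $\coind(F_d(S^{k-2}))\geq n$, then
  $\chi^{(d)}(\Bor(n,\varepsilon))\leq k$ for some $\varepsilon>0$.
\end{lemma}
\begin{proof}
  Use $B(K_k)$, viewed as the nerve of its poset, as the model of
  $S^{k-2}$. A vertex $E$ of $F_d(B(K_k))$ is a measurement whose
  outcomes are pairs $(A,B)$ of disjoint non-empty subsets of $[k]$.
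  Put $P_i(E)=\sum_{\min A=i}E_{(A,B)}$.

  Two vertices $E,E'$ of a common simplex are images of one
  measurement whose outcomes are chains. So they commute, and
  $E_{(A,B)}E'_{(A',B')}=0$ unless the two pairs are comparable, in
  which case $A\cap B'=\emptyset$. Hence $P(E)$ commutes with
  $P(-E')$, and $P_i(E)P_i(-E')=0$ for all $i$.

  Let $f:S^n\to F_d(B(K_k))$ be a $\ZZ_2$-map. By the Lebesgue number
  lemma, there is $\varepsilon>0$ such that $f$ maps the
  $\varepsilon$-ball around each $x$ into the open star of some vertex
  $E(x)$. If $|x+y|<\varepsilon$, then $f(x)$ lies in the open stars
  of both $E(x)$ and $-E(y)$, so these are vertices of a common
  simplex. Thus $x\mapsto P(E(x))$ is the required colouring.
\end{proof}

A function $\mu$ from the projections on $\CC^d$ to an abelian group
is \emph{additive} if $\mu(P+Q)=\mu(P)+\mu(Q)$ whenever $PQ=0$. The
following parity form of the Kochen--Specker theorem is
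known~\cite{NP04,HJS05}. We derive it from the Mermin--Peres
square~\cite{Mer90,Per90}.

\begin{lemma}\label{l:parity}
  Let $\mu$ be an additive function with values in a vector space over
  $\ZZ_2$. Then $\mu$ vanishes on projections of rank $4$. If
  $d\geq5$, then there is a vector $w$ with $\mu(P)=(\rk P)w$ for all
  $P$.
\end{lemma}
\begin{proof}
  For the first assertion we may take $d=4$. For a Hermitian matrix
  $A$ with $A^2=I$, put $\mu'(A)=\mu((I-A)/2)$. Simultaneous
  diagonalisation shows that $\mu'(AB)=\mu'(A)+\mu'(B)$ when two such
  matrices commute. With $\sigma_1,\sigma_2,\sigma_3$ the Pauli
  matrices, consider the array
  \[
    \begin{matrix}
      \sigma_1\otimes I & I\otimes\sigma_1 & \sigma_1\otimes\sigma_1\\
      I\otimes\sigma_3 & \sigma_3\otimes I & \sigma_3\otimes\sigma_3\\
      \sigma_1\otimes\sigma_3 & \sigma_3\otimes\sigma_1 &
        \sigma_2\otimes\sigma_2
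    \end{matrix}
  \]
  The entries of each row and each column commute. Their product is
  $I$, except in the last column, where it is $-I$. Summing $\mu'$
  over all rows and columns counts each entry twice, so
  $\mu(I)=\mu'(-I)=0$.

  If $d\geq5$, any two rank-one projections $P,P'$ are orthogonal to a
  common projection $Q$ of rank $3$, and so $\mu(P)=\mu(Q)=\mu(P')$.
\end{proof}

This already gives the construction needed for
Theorem~\ref{thm:four}.

\begin{proposition}\label{p:four}
  For $n\geq2$ and $d=4^{n-2}$, we have $\coind(F_d(S^2))\geq n$.
\end{proposition}
\begin{proof}
  By induction and the first map in~\eqref{eq:maps}, it is enough to
  find a $\ZZ_2$-map from $S^{m+1}$ to $F=F_4(S^m)$ for each $m\geq2$.
  With the model $\Delta^m/\partial\Delta^m$ of the sphere, $F$ has
  one vertex and no other cell of dimension below $m$. Thus
  $\pi_m(F)\cong H_m(F;\ZZ)$ by the Hurewicz theorem.

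  For a projection $P$ on $\CC^4$, consider the map $S^m\to F$ sending
  $y$ to the measurement with outcome $y$ on $P$ and a fixed outcome
  $y_0$ on $I-P$. Its class $a_P\in H_m(F;\ZZ)$ does not depend on
  $y_0$. Hence the involution of $F$ multiplies $a_P$ by $(-1)^{m+1}$,
  the degree of the antipodal map. If $PQ=0$, the map for $P+Q$
  factors through the diagonal of $S^m\times S^m$, which shows that
  $a_{P+Q}=a_P+a_Q$. Let $A$ be the group generated by all the $a_P$.
  Lemma~\ref{l:parity}, applied to $A/2A$, gives $a_I=2b$ for some
  $b\in A$.

  The map for $P=I$ is a $\ZZ_2$-map. Alter it inside a small disc so
  as to add $-b$ to its class, and alter it on the antipodal disc so
  that it remains a $\ZZ_2$-map. The second alteration adds
  $(-1)^{m+1}(-1)^{m+1}(-b)=-b$ as well. The resulting $\ZZ_2$-map is
  null-homotopic, so it extends to $S^{m+1}$.
\end{proof}

Proposition~\ref{p:four} saves one colour for every two factors $2$ in
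$d$. Theorem~\ref{thm:sharp} requires two colours for every such
factor after the first, and to achieve this we allow large odd
factors. Let $D=\{2\cdot5^j:j\geq1\}$, embed $F_d(Y)$ in $F_{5d}(Y)$
by $P\mapsto P\otimes I$, and put
\[
  \Phi(Y)=\bigcup_{d\in D}F_d(Y).
\]

\begin{lemma}\label{l:preserve}
  The functor $\Phi$ preserves simple connectivity and mod $2$
  equivalences.
\end{lemma}
\begin{proof}
  Each functor $Y\mapsto Y^\lambda$ preserves both.
  By~\eqref{eq:union}, the intersection of one power $Y^\lambda$ with
  a union of $r\geq1$ others is again a union of $r$ powers. Induction
  on $r$, with the van Kampen theorem and the Mayer--Vietoris
  sequence, proves both assertions for finite unions of powers. Every
  compact subset of $\Phi(Y)$ lies in such a union.
\end{proof}

Let $X_d=F_d(S^1)$ and $X=\Phi(S^1)$. With the model
$\Delta^1/\partial\Delta^1$ of the circle, the $p$-simplices of $X_d$
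are the tuples $(P_1,\dots,P_p)$ of pairwise orthogonal projections. A
face map drops the first entry, adds two consecutive entries, or drops
the last entry. So a $1$-cochain is a function $b$ on projections, and
$\delta b(P,Q)=b(P)+b(Q)+b(P+Q)$.

\begin{lemma}\label{l:homology}
  We have $H_1(X)\cong\ZZ_2$ and $H_2(X)=0$.
\end{lemma}
\begin{proof}
  For $d\geq5$, Lemma~\ref{l:parity} shows that $H^1(X_d)\cong\ZZ_2$,
  generated by the rank modulo $2$, which we denote by $\rho$. The
  inclusion $X_d\subseteq X_{5d}$ preserves $\rho$, and the first
  assertion follows. Note that $\rho\smile\rho=0$ in cohomology, since
  this cocycle is the coboundary of $P\mapsto\binom{\rk P}2$.

  For the second assertion, fix $d\in D$, $N=25d$ and $c\in H^2(X_N)$.
  It suffices to show that $c$ restricts to zero on $X_d$. For a
  linear isometry $V:\CC^a\to\CC^N$, let $c[V]\in H^2(X_a)$ be the
  pullback of $c$ along $P\mapsto VPV^*$. We proceed in three steps.
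  The first uses a diagonal argument familiar from acyclicity proofs
  for groups~\cite{BDH80}.

  \emph{Step 1.} Let $a,e\geq5$ and let $U:\CC^a\otimes\CC^e\to\CC^N$
  be an isometry. For a projection $R$ on $\CC^e$, let
  $c_R\in H^2(X_a)$ be the pullback of $c$ along
  $P\mapsto U(P\otimes R)U^*$. If $RR'=0$, the map for $R+R'$ is the
  diagonal $X_a\to X_a\times X_a$ followed by
  \[
    (P,P')\mapsto U(P\otimes R+P'\otimes R')U^*.
  \]
  By the K\"unneth formula, the pullback of $c$ to $X_a\times X_a$ is
  $c_R\times1+1\times c_{R'}$ plus a multiple of $\rho\times\rho$. As
  $\rho\smile\rho=0$, we get $c_{R+R'}=c_R+c_{R'}$. By
  Lemma~\ref{l:parity}, $c_R$ depends only on the rank of $R$.

  \emph{Step 2.} From now on let $a=d+1$, so that $a$ is odd and
  $N\geq5a$. Two isometries $V,V':\CC^a\to\CC^N$ with orthogonal
  ranges are two of the five components of an isometry
  $\CC^a\otimes\CC^5\to\CC^N$. Thus $c[V]=c[V']$ by Step~1. For any
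  two isometries there is a third whose range is orthogonal to both of
  theirs, so $c[V]$ is independent of $V$. In particular, it is
  invariant under the action $g\cdot P=gPg^*$ of the unitary group of
  $\CC^a$.

  \emph{Step 3.} We show that this invariant class is zero. Represent
  it by a normalised cocycle $f$. For each unitary $g$ there is a
  $1$-cochain $b_g$ with
  \[
    f(g\cdot P,g\cdot Q)+f(P,Q)=\delta b_g(P,Q).
  \]
  It is unique up to adding $\rho$. Since $a$ is odd, the condition
  $b_g(I)=0$ determines it, and uniqueness gives
  $b_{gh}(P)=b_g(h\cdot P)+b_h(P)$. On the stabiliser of $P$, the map
  $g\mapsto b_g(P)$ is therefore a homomorphism to $\ZZ_2$. It is
  zero, because the stabiliser is a product of unitary groups and so
  each of its elements is a square. Fix a projection $P_r$ of each
  rank $r$. Then $b(g\cdot P_r)=b_g(P_r)$ is a well-defined cochain,
  and $b_g(P)=b(g\cdot P)+b(P)$ for all $g$ and $P$.

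  It follows that $f+\delta b$ is an invariant cocycle, so it has the
  form $\varphi(\rk P,\rk Q)$. Adding the coboundary of
  $P\mapsto\sum_{0\leq j<\rk P}\varphi(j,1)$, we may assume that
  $\varphi(r,1)=0$ for all $r<a$. The cocycle identity for ranks
  $r,s,1$ now reads $\varphi(r,s+1)=\varphi(r,s)$. As
  $\varphi(r,0)=0$, we conclude that $\varphi=0$.

  To finish, note that each isometry $V:\CC^d\to\CC^N$ extends to
  $\CC^{d+1}$, so $c[V]=0$. Apply Step~1 to the identity map of
  $\CC^d\otimes\CC^{25}$. The restriction of $c$ to $X_d$ is $c_I$,
  which is a sum of $25$ classes $c[V]$, and so is zero.
\end{proof}

\begin{lemma}\label{l:gain}
  For $m\geq2$, we have $\coind_2(\Phi(S^m))\geq m+2$.
\end{lemma}
\begin{proof}
  View $S^1$ as the unit circle in $\CC$. By the spectral theorem, the
  points of $X_d$ are the unitary $d\times d$ matrices $u$, and the
  involution is $u\mapsto-u$. The determinant is continuous on $X_d$.
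  For $d\in D$, let
  \[
    W_d=\{(u,t)\in X_d\times\RR:\det u=\exp(2\pi\mathrm i\,dt)\}.
  \]
  This is a regular covering of $X_d$ with deck group $d^{-1}\ZZ$. It
  is connected, as one sees by lifting the loop
  $\diag(\exp(2\pi\mathrm is),1,\dots,1)$. The maps
  $(u,t)\mapsto(u\otimes I,t)$ embed $W_d$ as a subcomplex of
  $W_{5d}$. The union $W$ is a connected regular covering of $X$ with
  deck group $\Gamma=\frac12\ZZ[\frac15]$. Since each $d\in D$ is
  even, $(u,t)\mapsto(-u,t)$ is an involution of $W$, and $W\to X$ is
  a $\ZZ_2$-map.

  We claim that $H_1(W)=H_2(W)=0$. If $e$ is a power of $5$, then
  \[
    (u,t)\mapsto
    \bigl(u\otimes\diag(\exp(2\pi\mathrm is),1,\dots,1),\ t+s/e\bigr)
    \qquad(0\leq s\leq1)
  \]
  is a homotopy from the inclusion $W_d\to W_{de}$ to its translate by
  $1/e$. Hence $2\Gamma$ acts trivially on $H_*(W)$, and $\Gamma$ acts
  through a single involution $\tau$. As $\Gamma$ is an increasing
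  union of infinite cyclic groups, its homology with any coefficients
  vanishes above degree $1$. The spectral sequence of the covering
  therefore gives exact sequences
  \[
    0\to H_j(W)/(1+\tau)H_j(W)\to H_j(X)\to
    H_1(\Gamma;H_{j-1}(W))\to0.
  \]
  We have $H_1(\Gamma;\ZZ_2)=\Gamma/2\Gamma\cong\ZZ_2$. So
  Lemma~\ref{l:homology} shows that $1+\tau$ is surjective on $H_j(W)$
  for $j=1,2$. Since $(1+\tau)^2=0$, the claim follows.

  The reduced homology of $\Sigma^{m-1}W$ thus vanishes in degrees up
  to $m+1$, and $\coind_2(\Sigma^{m-1}W)\geq m+2$ by
  Theorem~\ref{thm:BK}(b). The second map in~\eqref{eq:maps} yields
  $\ZZ_2$-maps $\Sigma^{m-1}W\to\Sigma^{m-1}X\to\Phi(S^m)$, which
  completes the proof.
\end{proof}

\begin{proposition}\label{p:sharp}
  For $m\geq2$ and $q\geq1$, there is $d$ with $\nu(d)=q$ and
  $\coind(F_d(S^m))\geq m+2q-1$.
\end{proposition}
\begin{proof}
  Suppose that $Y$ is simply connected and $\coind_2(Y)\geq\ell\geq2$.
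  There are $\ZZ_2$-maps
  \[
    \Phi(S^\ell)\to\Phi(Y^\wedge)\leftarrow\Phi(Y^s)\to\Phi(Y).
  \]
  The last two are mod $2$ equivalences, by Theorem~\ref{thm:BK}(c)
  and Lemma~\ref{l:preserve}. So $\coind_2(\Phi(Y))\geq\ell+2$ by
  Lemma~\ref{l:gain}, and $\Phi(Y)$ is again simply connected.

  By induction, the $q$-fold iterate satisfies
  $\coind_2(\Phi^q(S^m))\geq m+2q$. Lemma~\ref{l:descent} gives a
  $\ZZ_2$-map $S^{m+2q-1}\to\Phi^q(S^m)$. Its image is compact, so it
  lies in the $q$-fold iterate $F_e^q(S^m)$ for some $e\in D$.
  By~\eqref{eq:maps}, that space has a $\ZZ_2$-map to $F_d(S^m)$ with
  $d=e^q$.
\end{proof}

\section{Application to Kneser and Schrijver graphs}
\label{sec:kneser}

Theorems~\ref{thm:main} and~\ref{thm:KS}(b) immediately strengthen the
theorems of Lov\'asz and Schrijver.

\begin{corollary}
  If $d$ is odd, $r\geq1$ and $N\geq2r+2$, then
  \[
    \chi^{(d)}(KG(N,r))=\chi^{(d)}(SG(N,r))=N-2r+2.
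  \]
\end{corollary}

To transfer the colourings of Section~\ref{sec:upper} to finite
graphs, we use a known relation between Schrijver and Borsuk graphs
(see Schultz~\cite{Sch11}). We include a proof.

\begin{lemma}\label{l:schrijver}
  For $n\geq1$, $\varepsilon>0$ and all sufficiently large $r$, there
  is a homomorphism from $SG(2r+n,r)$ to $\Bor(n,\varepsilon)$.
\end{lemma}
\begin{proof}
  Put $N=2r+n$ and $t_j=j/N$. For a vertex $S$, let
  \[
    v(S)=\sum_{j\in S}(-1)^j(1,t_j,\dots,t_j^n).
  \]
  The same sum over all of $[N]$ has coordinates of absolute value at
  most $1$. Two adjacent vertices $S,S'$ cover all but $n$ elements,
  so $|v(S)+v(S')|\leq(n+1)^{3/2}$.

  Cyclically successive elements of $S$ are at least $2$ apart, and
  these $r$ gaps sum to $2r+n$. So $(-1)^j$ changes sign at most $n$
  times as $j$ runs through $S$. Choose a monic polynomial $p$ of
  degree at most $n$, with all roots in $[0,1]$, such that
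  $(-1)^jp(t_j)$ has constant sign on $S$. Its coefficient vector has
  norm at most $2^n$. At most $N/8+n$ of the $t_j$ are within
  $1/(16n)$ of a root. Thus, for large $r$,
  \[
    2^n|v(S)|\geq\sum_{j\in S}|p(t_j)|\geq\frac r2\,(16n)^{-n}.
  \]
  Hence $|v(S)|\to\infty$ uniformly in $S$, and
  $S\mapsto v(S)/|v(S)|$ is a homomorphism once $r$ is large enough.
\end{proof}

\begin{theorem-sharp}
  For all $n\geq2$ and $q\geq0$, there are an integer $d$ with
  $\nu(d)=q$ and a non-bipartite quadrangulation $G$ of $P^n$ such
  that $\chi^{(d)}(G)=\kappa(n,q)$.
\end{theorem-sharp}
\begin{proof}
  Let $k=\kappa(n,q)$. There is $d$ with $\nu(d)=q$ and
  $\coind(F_d(S^{k-2}))\geq n$: take $d=1$ if $q=0$, and use
  Proposition~\ref{p:sharp} with $m=k-2$ otherwise. By
  Lemmas~\ref{l:colour} and~\ref{l:schrijver},
  $\chi^{(d)}(SG(2r+n,r))\leq k$ for large $r$. The quadrangulation in
  Theorem~\ref{thm:KS}(b) inherits this bound, and equality holds by
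  Theorem~\ref{thm:main}.
\end{proof}

\begin{theorem-four}
  Let $n\geq2$. Every non-bipartite quadrangulation $G$ of $P^n$
  satisfies $\chiQ(G)\geq4$, and some such $G$ has a locally commuting
  $4$-colouring in dimension $4^{n-2}$.
\end{theorem-four}
\begin{proof}
  The lower bound follows from Lemma~\ref{l:three} and
  Theorem~\ref{thm:main}. For the example, repeat the preceding proof
  with $k=4$ and $d=4^{n-2}$, using Proposition~\ref{p:four}.
\end{proof}

The proof also shows that for each $n\geq2$ and all sufficiently large
$r$,
\[
  \chiQ(SG(2r+n,r))=4,\qquad\text{whereas}\qquad\chi(SG(2r+n,r))=n+2.
\]

It remains to show that local commutation is needed. Here we colour a
whole Kneser graph.

\begin{theorem-noncomm}
  For each $d\geq3$ there is a constant $c<1$ such that, for
  infinitely many $n$, some non-bipartite quadrangulation of $P^n$ has
  a quantum colouring in dimension $d$ with at most $cn$ colours.
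\end{theorem-noncomm}
\begin{proof}
  Let $\{\Pi_{l,1},\dots,\Pi_{l,d}\}$, $l\in[L]$, be a
  Kochen--Specker list of frames. For an even $m\geq2$, put $N=Ldm$,
  $n=(L+1)m-2$ and $r=(N-n)/2$. We give $KG(N,r)$ a quantum colouring
  in dimension $d$ with $Ld+Lm$ colours. The result then follows from
  Theorem~\ref{thm:KS}(b) by letting $m$ grow.

  Take $[L]\times[d]\times[m]$ as the ground set, and call each set
  $\{(l,j)\}\times[m]$ a \emph{block}. There is one colour for each
  block, and one further colour for each pair $(l,t)\in[L]\times[m]$.
  If a vertex $S$ contains more than half of some block, choose one
  such block and give its colour the projection $I$.

  Otherwise, the numbers $m/2-|S\cap B|$, over all blocks $B$, are
  non-negative and sum to $n/2<(L+1)m/2$. So $S$ misses at most $L$
  blocks. Let $Z$ be the set of projections $\Pi_{l,j}$ belonging to
  blocks that meet $S$. Then $Z$ contains a frame. If it did not, each
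  listed frame would have a member outside $Z$, and hence a missed
  block. It would then have exactly one missed block and exactly one
  member outside $Z$, contrary to the choice of the list.

  We may therefore select $d$ elements $(l,j,t)$ of $S$ whose
  projections $\Pi_{l,j}$ sum to $I$. Let $P^S_{(l,t)}$ be the sum of
  those $\Pi_{l,j}$ for which $(l,j,t)$ is selected. Two disjoint sets
  cannot both contain more than half of the same block. For a colour
  $(l,t)$, they select different values of $j$, so their projections
  are orthogonal.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Theorems~\ref{thm:main} and~\ref{thm:sharp} give the best bound in
terms of $n$ and $\nu(d)$, but our proof does not control the odd part
of $d$. That part cannot always be $1$. Indeed, $\chi^{(2)}=\chi$:
choose one member of each frame in $\CC^2$, and give a vertex the
colour whose projection is either chosen or equal to $I$.

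\begin{problem}
  What is the least $d$ that can be taken in Theorem~\ref{thm:sharp}?
\end{problem}

The proof of Theorem~\ref{thm:noncomm} shows that some Kneser graphs
have $\chiQ<\chi$. Our $4$-colourings, however, are defined only on
their Schrijver subgraphs.

\begin{problem}
  For fixed $n\geq3$, is $\chiQ(KG(2r+n,r))=4$ for all sufficiently
  large $r$?
\end{problem}

\end{document}
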